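\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newcommand{\mO}{\mathrm{O}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\cP}{\mathcal{P}}

\title{A linear time algorithm for \boldmath{$L(p,1)$}-labeling of tree-like graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $L(p,1)$-labeling of a graph assigns nonnegative integers to its vertices so that adjacent vertices get labels at least $p$ apart and vertices at distance 2 get different labels. The $L(p,1)$-labeling problem is to minimize the largest label. For fixed $p$ it is solvable in linear time on trees, but for $p=2$ it is NP-hard already at treewidth 2. For graphs that become trees after deleting $r$ edges, the best known algorithm dates from 2001 and has $r$ in the exponent of its running time. In this paper, we give a linear time algorithm, for every fixed $p$, for graphs of bounded treewidth in which any two vertices are joined by a bounded number of internally disjoint paths of length at most 3. Thus the problem is fixed-parameter tractable in the feedback edge number. It is also solvable in linear time on outerplanar graphs, on $K_{2,r}$-minor-free graphs, and on graphs of bounded treewidth and girth at least 7, and so is $(p,1)$-total labeling on all graphs of bounded treewidth. Furthermore, we show that the girth bound is exact: for every $p\ge2$, the problem is NP-hard on graphs of bounded treewidth and girth 6.
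\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $p,q$ be positive integers. An \emph{$L(p,q)$-labeling} of $G$ gives each vertex a nonnegative integer, so that the labels of adjacent vertices differ by at least $p$ and the labels of vertices at distance 2 differ by at least $q$. It is a \emph{$\lambda$-$L(p,q)$-labeling} if no label exceeds $\lambda$. The least $\lambda$ for which one exists is denoted by $\lambda_{p,q}(G)$, and the \emph{$L(p,q)$-labeling problem} is to compute it.

The problem models the assignment of frequencies to interfering transmitters. The case $q=1$, and above all $L(2,1)$-labeling \cite{GY92}, has received the most attention; see the surveys \cite{C11,HIOU14}. It is one of the few natural problems that are easy on trees and hard at treewidth 2. We ask how far from trees it remains easy.

\smallskip\noindent
{\bf Related Work:}
Chang and Kuo \cite{CK96} solved $L(2,1)$-labeling of trees in polynomial time, and their method extends to $L(p,1)$-labeling \cite{CKKLY00}. Hasunuma, Ishii, Ono and Uno \cite{HIOU13} obtained linear time for every fixed $p$. On the negative side, Fiala, Golovach and Kratochv\'{\i}l proved that $L(2,1)$-labeling is NP-hard on graphs of treewidth 2 \cite{FGK05}, and that $L(p,q)$-labeling is NP-hard on trees when $q$ does not divide $p$ \cite{FGK08}. Deciding whether $\lambda_{2,1}(G)\le4$ is NP-complete \cite{FKK01}, even for subcubic grid graphs \cite{O26}.

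Little is known between trees and treewidth 2. The \emph{feedback edge number} of a graph is the least number of edges whose deletion leaves a forest. For $n$-vertex graphs with feedback edge number $r$, Fiala, Kloks and Kratochv\'{\i}l \cite{FKK01} decide whether $\lambda_{2,1}(G)\le\lambda$ in $\mO(\lambda^{2r+4.5}n)$ time, where $\lambda$ can be of order $n$. This is still the result listed for this parameter by Hanaka, Kawai and Ono \cite{HKO20}. To our knowledge, it has remained open whether $r$ can be removed from the exponent, that is, whether the problem is fixed-parameter tractable in $r$. Koller \cite{K04} gave a polynomial time algorithm for $L(2,1)$-labeling of outerplanar graphs. We know of no linear time algorithm for this class.

Fixed-parameter algorithms are known for vertex cover number \cite{FGK11}, for neighborhood diversity \cite{FGKKK18}, for twin cover number plus clique number, and for treewidth plus maximum degree \cite{HKO20}. None of these parameters is bounded on trees. For $p=1$ the problem is polynomial for each fixed treewidth \cite{ZKN00}, but W[1]-hard in the treewidth \cite{FGK11}.

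A \emph{$(p,1)$-total labeling} of $G$ \cite{HY08} is an $L(p,1)$-labeling of the graph obtained by subdividing every edge of $G$ once. For $p=1$ this is total coloring, which takes linear time on graphs of bounded treewidth \cite{IZN99}. For $p\ge2$ we know of no polynomial time algorithm on these graphs.

\smallskip\noindent
{\bf Our Contributions:}
We treat all these cases by one algorithm. Define the \emph{short connectivity} of a graph as the largest number of internally disjoint paths of length at most 3 between two distinct vertices.

\begin{theorem}\label{thm:main}
Let $p,k,t$ be positive integers. For an $n$-vertex graph $G$ of treewidth at most $k$ and short connectivity at most $t$, the number $\lambda_{p,1}(G)$ and an optimal labeling can be found in time $C(p,k,t)\cdot n$, where $C$ is a computable function.
\end{theorem}

In particular, $L(p,1)$-labeling is fixed-parameter tractable in the feedback edge number, with linear dependence on $n$. The other consequences are in Corollary~\ref{cor:apps}. Since short connectivity is at most the maximum degree, the theorem also contains the tractability for treewidth plus maximum degree. For the same reason, the hardness for $\lambda=4$ shows that the bound on treewidth cannot be dropped. Our second result shows that the length 3 cannot be lowered to 2.

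\begin{theorem}\label{thm:hard}
For every fixed $p\ge2$, the $L(p,1)$-labeling problem is NP-hard on graphs of girth $6$ and treewidth at most $8p$.
\end{theorem}

Graphs of girth at least 7 have short connectivity at most 1. Hence, for $p\ge 2$ and treewidth at most $k$, where $k\ge8p$ is fixed, girth 7 is the exact threshold between linear time and NP-hardness. A threshold at the same girth is known for a different question, the chromatic number of squares of planar graphs of large maximum degree; see \cite{DKNS08}.

The guiding idea comes from the Level Lemma of Hasunuma et al.\ \cite{HIOU13}: a small tree cannot distinguish labels that are far from both $0$ and $\lambda$. We prove a counterpart for graphs with cycles. It says that only some labels near $0$ and $\lambda$ have to be chosen, and that the remaining vertices can always be labeled if one inequality holds at each vertex. Labels near the ends of the range also play a special role in \cite{FGK11,HKO20}. We further use tree contraction \cite{F85,MR85} and the swapping argument of Sauer and Spencer \cite{SS78}, and we prove the versions that we need.

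\smallskip\noindent
{\bf Organization of this Paper:}
Section~\ref{sec:prelim} recalls the idea for trees and collects our tools. Section~\ref{sec:skeleton} defines skeletons and states the Level Lemma for graphs. Section~\ref{sec:algo} derives Theorem~\ref{thm:main} from it. Section~\ref{sec:apps} gives the applications and proves Theorem~\ref{thm:hard}. The Level Lemma is proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and Notations}

Graphs are finite and simple. Components can be labeled separately, so we let $G=(V,E)$ be connected with $n\ge2$ vertices. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, $d(v)$ for its degree, and $\Delta$ for the maximum degree. For $P\subseteq V$, let $N[P]=\bigcup_{v\in P}N[v]$. For $F\subseteq E$, let $V(F)$ be the set of ends of edges in $F$. The \emph{boundary} $\partial F$ is $V(F)\cap V(E\setminus F)$.

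Given $\lambda$, a \emph{label} is an element of $\{0,\dots,\lambda\}$. We put
\[
\dep(c)=\min\{c,\lambda-c\},\qquad
L_h=\{c\mid \dep(c)\ge h\},\qquad
I(c)=\{c-p+1,\dots,c+p-1\},
\]
and call $\dep(c)$ the \emph{depth} of the label $c$. A partial labeling is \emph{proper} if adjacent labeled vertices have labels at least $p$ apart and, for every vertex $v$, labeled or not, the labeled neighbors of $v$ have distinct labels. The proper labelings of all of $V$ are exactly the $\lambda$-$L(p,1)$-labelings. Given a proper partial labeling, a label $c$ is \emph{excluded} at an unlabeled vertex $w$ if giving $c$ to $w$ would destroy properness. A vertex with label $c'$ can exclude only labels in $I(c')$.

Except in Section~\ref{sec:apps}, $G$ has treewidth at most $k$ and short connectivity at most $t$. Constants in $\mO(\cdot)$ depend computably on $p$, $k$ and $t$. We fix
\[
\kappa=3(k+1),\qquad \tau=2t^2+2t+1,\qquad \mu=2\kappa(\tau+1),\qquad \alpha=15/16 .
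\]
Note that $\kappa\ge6$, $\tau\ge5$ and $\alpha^{11}<1/2$. Two vertices have at most $t\le\tau$ common neighbors. More generally, we have the following.

\begin{lemma}\label{lem:thin}
For distinct vertices $v$ and $z$, at most $\tau$ vertices occur as the second vertex of a path of length at most $3$ from $v$ to $z$.
\end{lemma}

\begin{proof}
Take a maximal family of internally disjoint $v$--$z$ paths of length 2 or 3. Their internal vertices form a set $W$ with $|W|\le2t$, and every $v$--$z$ path of length 2 or 3 meets $W$. So the second vertex of a path as in the lemma is $z$, or lies in $W$, or is a common neighbor of $v$ and a vertex of $W$. This leaves at most $1+2t+2t^2$ possibilities.
\end{proof}

\subsection{The Algorithm for Trees}

We recall the idea of \cite{HIOU13}; its results are not used in our proofs. For each subtree, the dynamic program of Chang and Kuo records which labels can be given to its root and to the parent of its root. Hasunuma et al.\ show that this table treats all labels in $L_h$ alike unless the size of the subtree is exponential in $h$, with base of order $\lambda^{\Omega(1/p)}$ when $h\le\lambda/4$. So only $\mO(\log n/\log\lambda)$ labels need individual treatment, and a flow computation handles the others as a single class. Large subtrees are rare, and an amortized analysis gives linear time.

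Their proof exchanges labels inside pendant subtrees, one subtree at a time. In a graph with cycles such exchanges interfere with each other. We will instead erase the labels of large depth and choose them anew. The role of the size of a subtree is taken by the time that a vertex survives in the following contraction process.

\subsection{A Hierarchy of Edge Sets}\label{sec:hier}

\begin{lemma}\label{lem:hier}
In $\mO(n)$ time one can compute a number $M=\mO(n)$ and partitions $\cP_0,\dots,\cP_m$ of $E$, with the boundaries of their parts, such that:
\begin{itemize}
\item[\rm(i)] the parts of $\cP_0$ are the single edges, and $\cP_m=\{E\}$;
\item[\rm(ii)] each part of $\cP_{j+1}$ is the union of one or two parts of $\cP_j$;
\item[\rm(iii)] $|\cP_j|\le M\alpha^j$, and $|\partial F|\le\kappa$ for every part $F$.
\end{itemize}
\end{lemma}

\begin{proof}
Compute a tree decomposition of width at most $k$ with $\mO(n)$ nodes in linear time \cite{B96}. For each of the at most $kn$ edges of $G$, attach a new leaf whose bag is this edge. Duplicate nodes so that the tree has maximum degree at most 3, and let $M$ be its number of nodes.

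We contract this tree in rounds. Call a tree edge \emph{eligible} if one of its ends has degree at most 2. In each round, contract a maximal matching of eligible edges. The maximum degree stays at most 3. If the current tree has $M'\ge2$ nodes, more than half of them have degree at most 2, so at least $M'/4$ edges are eligible. An eligible edge meets at most three other edges, so the matching has at least $M'/16$ edges. Hence at most $M\alpha^j$ nodes remain after $j$ rounds. We stop when one node is left.

A node after $j$ rounds represents a subtree of the decomposition that is left by at most three tree edges. The edges of $G$ whose leaves lie in this subtree form a part $F$ of $\cP_j$; empty sets are dropped. A vertex of $\partial F$ lies in both end bags of one of the leaving tree edges, so $|\partial F|\le\kappa$. If we store for each boundary vertex its number of edges in the part, a merge takes constant time. The total time is $\mO(\sum_jM\alpha^j)=\mO(n)$.
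\end{proof}

Put $\cP_j=\{E\}$ for $j>m$. Let $B_0=V$, and for $j\ge1$ let $B_j=\bigcup_{F\in\cP_j}\partial F$. Thus, for $j\ge 1$, a vertex is outside $B_j$ if and only if all its edges lie in one part of $\cP_j$. We have $B_0\supseteq B_1\supseteq\dots\supseteq B_m=\emptyset$, and $|B_j|\le\kappa M\alpha^j$ for $j\ge1$. The \emph{height} $\eta(v)$ is the largest $j$ with $v\in B_j$.

\begin{lemma}\label{lem:guard}
Let $0\le j<j'$ and $v\notin B_{j'}$. There is a set $Y$ of at most $\kappa2^{j'-j}$ vertices with the following property. If a walk from $v$ ends at $u\in B_j$, and no vertex before the last one is in $B_{j'}$, then $u\in Y$.
\end{lemma}

\begin{proof}
Let $F\in\cP_{j'}$ contain the edges at $v$, and put $Y=V(F)\cap B_j$. By induction along the walk, all its edges lie in $F$. So $u\in Y$. The set $F$ is a union of at most $2^{j'-j}$ parts $F'\in\cP_j$. For $j\ge1$ we have $V(F')\cap B_j=\partial F'$, and for $j=0$ we have $|V(F')|=2$. This gives the bound on $|Y|$.
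\end{proof}

Fix an order of $V$ by nonincreasing height, and let $P(v)$ be the set of vertices before $v$. Then
\begin{equation}\label{eq:P}
B_{\eta(v)+1}\subseteq P(v)\subseteq B_{\eta(v)} .
\end{equation}

\begin{lemma}\label{lem:early}
Let $v\in V$ and $P=P(v)$.
\begin{itemize}
\item[\rm(i)] At most $\mu$ neighbors of $v$ lie in $N[P]$.
\item[\rm(ii)] If $w\in N[v]\setminus N[P]$, then at most $\mu$ vertices of $N[P]$ are within distance $2$ of $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $Y$ from Lemma~\ref{lem:guard} with $j=\eta(v)$ and $j'=j+1$, so $|Y|\le2\kappa$. By (\ref{eq:P}), a walk from $v$ that meets $P$ only in its last vertex ends in $Y$.

For (ii), let $x\in N[P]$ be within distance 2 of $w$. Go from $v$ to $w$, and then along a shortest path to $x$. Since $N[w]\cap P=\emptyset$, no vertex before $x$ is in $P$. If $x\in P$, then $x\in Y$. Otherwise $x$ has a neighbor $u\in P$, and extending the walk shows that $u\in Y$. In this case $x$ is the second vertex of a path of length at most 3 from $u$ to $w$. By Lemma~\ref{lem:thin}, there are at most $|Y|(1+\tau)\le\mu$ vertices $x$ in total.

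For (i), the same argument shows that each $x\in N(v)\cap N[P]$ lies in $Y$ or is a common neighbor of $v$ and a vertex of $Y\cap P$.
\end{proof}

\begin{corollary}\label{cor:range}
$\Delta\le\lambda_{p,1}(G)\le\Delta+(2p-1)(\mu+\tau+1)$.
\end{corollary}

\begin{proof}
The lower bound is clear. For the upper bound, go through the vertices $v$ in order, and greedily label the unlabeled vertices $w\in N[v]$, starting with $v$. When $w$ is labeled, a labeled vertex within distance 2 of $w$ is one of at most $\mu$ vertices of $N[P(v)]$, or $v$, or another neighbor of $v$. At most $\tau$ vertices of the last kind are adjacent to $w$, and the others exclude one label each. So at most $\Delta+(2p-1)(\mu+\tau+1)$ labels are excluded.
\end{proof}

\subsection{Labeling a Neighborhood}

The next lemma takes the place of the matching computation for trees. It allows edges among the vertices to be labeled.

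\begin{lemma}\label{lem:swap}
Let $H$ be a graph with vertex set $U$ and maximum degree at most $D$, and let $A$ be a finite set of labels. Suppose that some pairs $(w,c)\in U\times A$ are forbidden, at most $a$ for each $w$ and at most $b$ for each $c$. If
\[
|A|\ge|U|\quad\text{and}\quad |A|>a+b+(4p-2)D,
\]
then there is an injection $\psi:U\to A$ that uses no forbidden pair and gives adjacent vertices labels at least $p$ apart. For fixed $a$, $p$ and $D$, it can be found in $\mO(|A|)$ time from the lists of forbidden labels of the vertices.
\end{lemma}

\begin{proof}
Add isolated vertices without forbidden labels until $|U|=|A|$, and start with any bijection $\psi$. Call $w$ \emph{bad} if $(w,\psi(w))$ is forbidden or some neighbor of $w$ has its label in $I(\psi(w))$. Let $w$ be bad and $c=\psi(w)$. We look for a vertex $z$ such that
\begin{itemize}
\item[(1)] neither $(w,\psi(z))$ nor $(z,c)$ is forbidden,
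\item[(2)] no neighbor of $w$ has its label in $I(\psi(z))$, and
\item[(3)] no neighbor of $z$ has its label in $I(c)$.
\end{itemize}
Let $b_c\le b$ be the number of forbidden pairs containing $c$. At most $a+b_c$ vertices violate (1), and at most $(2p-1)D$ violate each of (2) and (3). So $z$ exists. It differs from $w$ because $w$ is bad, and it is not adjacent to $w$ by (2). After exchanging the labels of $w$ and $z$, neither is bad, and no other vertex has become bad. Hence one pass over $U$ removes all bad vertices.

Finding $z$ takes at most $1+a+b_c+(4p-2)D$ tests, each in constant time. After the exchange, the label $c$ is never again held by a bad vertex. Since $\sum_cb_c\le a|U|$, the total time is $\mO(|A|)$.
\end{proof}

\section{Levels and Skeletons}\label{sec:skeleton}

In this section, let $\lambda\ge(5p\kappa\tau)^2$. We group the rounds of the contraction into blocks of length
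\[
s=\lfloor\tfrac12\log_2\lambda\rfloor .
\]
The \emph{rank} of $v$ is $\rho(v)=\lfloor\eta(v)/s\rfloor$, and $R_i=B_{is}$ is the set of vertices of rank at least $i$. Let $\rho_1(v)$ and $\rho_2(v)$ be the largest rank of a vertex within distance 1 and 2 of $v$, respectively. With each rank $i$ we associate the \emph{level}
\[
h_i=\begin{cases}2pi,&\text{if }2pi\le\lambda/4,\\ \lambda+1,&\text{otherwise.}\end{cases}
\]
The levels are nondecreasing, and $h_i\le8pi$ in both cases. In the second case $L_{h_i}$ is empty.

Intuitively, the labels in $L_{h_i}$ are interchangeable around a vertex of rank $i$, so it is enough to count them. The following definition makes this precise.

\begin{definition}\label{def:skeleton}
Let $g$ be a proper partial labeling with domain $K$. For $v\in V$, let $A(v)$ be obtained from $L_{h_{\rho(v)}}$ by removing the labels of $N(v)\cap K$ and, if $v\in K$, the labels in $I(g(v))$. We call $g$ a \emph{skeleton} if
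\begin{itemize}
\item[\rm(S1)] $\dep(g(x))<h_{\rho_1(x)}+p$ for every $x\in K$, and
\item[\rm(S2)] for every $v\in V$,
\[
|A(v)|\ \ge\ |N(v)\setminus K|+\begin{cases}0,&\text{if }v\in K,\\ 2p-1,&\text{if }v\notin K.\end{cases}
\]
\end{itemize}
\end{definition}

\begin{lemma}[Level Lemma for graphs]\label{lem:level}
Let $\lambda\ge(5p\kappa\tau)^2$.
\begin{itemize}
\item[\rm(i)] Every $\lambda$-$L(p,1)$-labeling of $G$ has a restriction that is a skeleton.
\item[\rm(ii)] Every skeleton extends to a $\lambda$-$L(p,1)$-labeling of $G$.
\end{itemize}
\end{lemma}

The proof is given in Section~\ref{sec:proof}. Since $m=\mO(\log n)$, all ranks are $\mO(\log n/\log\lambda)$. So a skeleton uses only $\mO(1+\log n/\log\lambda)$ different labels, which matches the bound for trees. For linear time we need the following local form of this bound. By (S1) and $h_i\le8pi$,
\begin{equation}\label{eq:few}
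\text{all labels of a skeleton on $N[v]$ have depth less than }8p(\rho_2(v)+1).
\end{equation}

\section{A Linear Time Algorithm and its Analysis}\label{sec:algo}

We search for a skeleton by dynamic programming over the hierarchy of Lemma~\ref{lem:hier}. The table of a part is exponential in the largest rank near it. We show that high ranks are rare enough to pay for this.

\subsection{Computation of the Tables}\label{sec:tables}

Let $F$ be a part. An \emph{$F$-labeling} is a partial labeling $g$ of $V(F)$ that is proper in the graph $(V(F),F)$, satisfies (S1), and satisfies (S2) at every vertex of $V(F)\setminus\partial F$. The last requirement makes sense because all edges at such a vertex lie in $F$. The $E$-labelings are exactly the skeletons.

Let $S_F(v)$ be the set of labels on the vertices joined to $v$ by an edge of $F$. The \emph{signature} of $g$ records, for each $v\in\partial F$, the set $S_F(v)$ and either the label $g(v)$ or the fact that $v$ is unlabeled. The \emph{table} of $F$ is the set of signatures of all $F$-labelings. If all edges at $v$ lie in $F$, then $|N(v)\setminus K|=d(v)-|S_F(v)|$. So (S2) at $v$ can be tested from $g(v)$, $S_F(v)$, $d(v)$ and $\rho(v)$ in time $\mO(1+|S_F(v)|)$.

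For a single edge, we try all possibilities. Now let $F$ be the union of two parts $F_1$ and $F_2$. Then $V(F_1)\cap V(F_2)=\partial F_1\cap\partial F_2$ and $\partial F\subseteq\partial F_1\cup\partial F_2$. An $F_1$-labeling and an $F_2$-labeling combine to an $F$-labeling if and only if
\begin{itemize}
\item they agree at each $v\in\partial F_1\cap\partial F_2$, and $S_{F_1}(v)\cap S_{F_2}(v)=\emptyset$ there, and
\item (S2) holds at each $v\in(\partial F_1\cup\partial F_2)\setminus\partial F$.
\end{itemize}
Every $F$-labeling arises in this way. Both conditions, and the resulting signature, depend only on the two signatures. So we obtain the table of $F$ by trying all pairs. With each entry we keep one pair that produced it, so that a skeleton can be traced back.

Let $\ell(F)=\max_{v\in V(F)}\rho_2(v)$. As in (\ref{eq:few}), the tables of $F$, $F_1$ and $F_2$ involve at most $\beta=16p(\ell(F)+1)$ labels. Each of them thus has at most $((\beta+1)2^\beta)^\kappa\le4^{\beta\kappa}$ entries, and the time spent on $F$ is polynomial in $4^{\beta\kappa}$. Hence there is a positive integer $\gamma$, at most an absolute constant times $p\kappa$, such that
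\begin{equation}\label{eq:cost}
\text{the table of $F$ is computed in }\mO\bigl(2^{\gamma(\ell(F)+1)}\bigr)\text{ time.}
\end{equation}

\subsection{Amortized Analysis}

Put $\lambda_0=\max\{(5p\kappa\tau)^2,\ 2^{44(\gamma+1)}\}$.

\begin{lemma}\label{lem:amort}
If $\lambda\ge\max\{\lambda_0,\Delta\}$, then $\displaystyle\sum_{j=0}^m\sum_{F\in\cP_j}2^{\gamma(\ell(F)+1)}=\mO(n)$.
\end{lemma}

\begin{proof}
Let $n_i$ be the number of pairs $(j,F)$ with $0\le j\le m$, $F\in\cP_j$ and $\ell(F)\ge i$. The total number of pairs is at most $16M$. So the pairs with $\ell(F)<132$ contribute $\mO(n)$.

Let $i\ge132$, and let $e_i$ be the number of edges that have an end within distance 2 of $R_i$. Since $\lambda<2^{2s+2}$ and $\alpha^{11}<1/2$, we have
\[
\Delta(\Delta^2+1)\le(\lambda+1)^3\le2^{6s+6}\le2^{12s}\le\alpha^{-132s}.
\]
It follows that $e_i\le\Delta(\Delta^2+1)|R_i|\le\kappa M\alpha^{s(i-132)}$. A part with $\ell(F)\ge i$ contains one of these edges, and the parts of $\cP_j$ are disjoint. Therefore
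\[
n_i\le\sum_{j\ge0}\min\{M\alpha^j,e_i\}\le\sum_{j\ge0}\sqrt{M\alpha^je_i}=\mO\bigl(n\,\alpha^{s(i-132)/2}\bigr).
\]
By the choice of $\lambda_0$ we have $s\ge22(\gamma+1)$, and so $\alpha^{s/2}\le2^{-(\gamma+1)}$. Thus $n_i2^{\gamma(i+1)}=\mO(n2^{-i})$. Summing over $i$ proves the lemma.
\end{proof}

The same bound pays for the completion of a skeleton. The next lemma is proved at the end of Section~\ref{sec:proof}.

\begin{lemma}\label{lem:fast}
If $\lambda\ge\lambda_0$ and $\Delta\le\lambda=\mO(n)$, then a given skeleton can be extended to a $\lambda$-$L(p,1)$-labeling in $\mO(n)$ time.
\end{lemma}

\subsection{The Whole Algorithm}

\begin{algorithm}[ht]
\caption{\sc Label-Graph}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute the hierarchy and the heights. Let $\lambda:=\Delta$.
\STATE If $\lambda<\lambda_0$, run the dynamic program with every vertex required to be labeled and with (S1) and (S2) omitted. If it finds a labeling, output it and halt.
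\STATE If $\lambda\ge\lambda_0$, compute $\rho$, $\rho_1$, $\rho_2$ and the tables of Subsection~\ref{sec:tables}. If there is a skeleton, extend it by Lemma~\ref{lem:fast}, output the result and halt.
\STATE Let $\lambda:=\lambda+1$ and go to Step 2.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider Algorithm~\ref{alg:main}. Step 2 searches for a $\lambda$-$L(p,1)$-labeling directly. Its tables have constant size, so it takes $\mO(n)$ time. By Lemma~\ref{lem:level}, Step 3 succeeds if and only if $\lambda_{p,1}(G)\le\lambda$. The functions $\rho_1$ and $\rho_2$ are obtained from $\rho$ by two passes over the edges. So Step 3 takes $\mO(n)$ time by (\ref{eq:cost}) and Lemmas~\ref{lem:amort} and~\ref{lem:fast}. By Corollary~\ref{cor:range}, the algorithm halts with $\lambda=\lambda_{p,1}(G)$ after a constant number of iterations.
\end{proof}

\section{Applications and the Case of Girth Six}\label{sec:apps}

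\subsection{Linearly Solvable Classes}

\begin{corollary}\label{cor:apps}
For fixed $p$, $r$ and $k$, the $L(p,1)$-labeling problem is solvable in linear time on
\begin{itemize}
\item[\rm(i)] graphs in which every block has feedback edge number at most $r$,
\item[\rm(ii)] graphs with no $K_{2,r}$ minor, and in particular outerplanar graphs, and
\item[\rm(iii)] graphs of treewidth at most $k$ and girth at least $7$.
\end{itemize}
An optimal $(p,1)$-total labeling of a graph of treewidth at most $k$ can also be found in linear time. In all cases the running time is a computable function of the parameters times $n$.
\end{corollary}

\begin{proof}
(i) The treewidth is at most $r+1$. If $j\ge2$ internally disjoint paths join two vertices, their union lies in one block and has feedback edge number $j-1$. So the short connectivity is at most $r+1$.

(ii) Excluding the planar graph $K_{2,r}$ as a minor bounds the treewidth in terms of $r$ \cite{RS86}. Two vertices are joined by at most $r-1$ internally disjoint paths of length at least 2, so the short connectivity is at most $r$. Outerplanar graphs have no $K_{2,3}$ minor.

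(iii) Two internally disjoint paths of length at most 3 with the same ends form a cycle of length at most 6.

Finally, subdividing every edge of a simple graph of treewidth at most $k$ gives a graph of treewidth at most $\max\{k,2\}$. Two original vertices are joined by at most one path of length at most 3, and every new vertex has degree 2. So the short connectivity is at most 2.
\end{proof}

\subsection{NP-hardness for Girth Six}

We now prove Theorem~\ref{thm:hard}. The \emph{bandwidth} $\bw(T)$ of a graph $T$ is the least $b$ for which there is an injection $\sigma:V(T)\to\mathbb{Z}$ with $|\sigma(u)-\sigma(u')|\le b$ for all edges $uu'$. One can always take the image of $\sigma$ to be $\{1,\dots,|V(T)|\}$. Deciding whether a given tree has bandwidth at most a given number is NP-complete \cite{GGJK78}. Approximating the bandwidth of trees within any constant factor is NP-hard \cite{DFU11}.

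Let $p\ge2$, let $T$ be a tree with $\nu\ge2$ vertices, and let $1\le d\le\nu$. Put
\[
r=4p-2,\qquad \lambda=10pr\nu^2,\qquad J=\lambda-2p+2 .
\]
If $\dep(c)\ge p-1$, then exactly $J$ labels lie outside $I(c)$.

A \emph{link} between two vertices $u$ and $u'$ consists of two halves. The half at $u$ has the new vertices
\[
y,\qquad w_i\ \ (1\le i\le J),\qquad x_j\ \ (1\le j\le r),\qquad z_{j,i}\ \ (1\le j\le r,\ 1\le i\le J,\ i\ne j),
\]
and all edges $ux_j$, $x_jz_{j,i}$, $z_{j,i}w_i$ and $w_iy$. The half at $u'$ is a copy with primed names. The halves are joined by the edges $w_iw_i'$ for $1\le i\le J$. Note that $y$ and all $x_j$ have degree $J$.

The graph $G$ is built as follows. Replace each edge of $T$ by a path with $d$ edges, and call the vertices of the resulting tree \emph{terminals}. Replace each edge of this tree by a link. Give each terminal two new neighbors, its \emph{anchors}, and attach $\lambda-p$ leaves to each anchor. Finally, add a vertex $o$ adjacent to all vertices of $T$. The size of $G$ is polynomial in $\nu$.

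\begin{lemma}\label{lem:shape}
The graph $G$ has girth $6$ and treewidth at most $8p$.
\end{lemma}

\begin{proof}
A link is bipartite; one class consists of $u$, $y$ and the vertices $z_{j,i}$, $w_i'$, $x_j'$. No two of its vertices have two common neighbors, so it has no cycle shorter than 6. It contains the cycle $y\,w_1w_1'\,y'w_2'w_2$. Every cycle of $G$ that is not inside a link passes through $o$ and traverses a link from $u$ to $u'$, which takes at least 7 edges. So the girth is 6.

Deleting the $2r+2$ vertices $y,y',x_j,x_j'$ from a link leaves a forest. Each block of $G-o$ is an edge or lies in a link. So the treewidth of $G$ is at most $1+(2r+2)+1=8p$.
\end{proof}

\begin{lemma}\label{lem:reduction}
We have $\lambda_{p,1}(G)\le\lambda$ if and only if $\bw(T)\le d(p-1)$.
\end{lemma}

\begin{proof}
Let $f$ be a $\lambda$-$L(p,1)$-labeling of $G$. If $\dep(c)\ge1$, then at most $\lambda-p$ labels lie outside $I(c)$, because $p\ge2$. An anchor has degree $\lambda-p+1$, so its label is $0$ or $\lambda$. The two anchors of a terminal have different labels. Hence the label of every terminal has depth at least $p$.

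Consider a link. The labels of $x_1,\dots,x_r$ are distinct. At most $2p-2$ of them have depth less than $p-1$, and at most $2p-1$ lie in $I(f(y))$. As $r=4p-2$, some $x_j$ has $\dep(f(x_j))\ge p-1$ and $f(y)\notin I(f(x_j))$. The $J$ neighbors of $x_j$ use all labels outside $I(f(x_j))$, so one of them has label $f(y)$. It is not any $z_{j,i}$, since these have a common neighbor with $y$. Thus $f(u)=f(y)$, and likewise $f(u')=f(y')$.

Now $\dep(f(y))\ge p$, so the vertices $w_i$ use all labels outside $I(f(y))$. Each $w_i$ has a common neighbor with $y'$. Hence $f(y')\in I(f(y))$, that is, $|f(u)-f(u')|\le p-1$. It follows that the labels of adjacent vertices of $T$ differ by at most $d(p-1)$. All vertices of $T$ are adjacent to $o$, so $f$ is injective on $V(T)$. Therefore $\bw(T)\le d(p-1)$.

Conversely, let $\sigma:V(T)\to\{1,\dots,\nu\}$ witness $\bw(T)\le d(p-1)$. Put $f(u)=p+\sigma(u)$ for $u\in V(T)$. Label the other terminals from $\{p+1,\dots,p+\nu\}$ so that linked terminals differ by at most $p-1$. Give the anchors of each terminal the labels $0$ and $\lambda$. Exactly $\lambda-p$ labels then remain for the leaves of each anchor, and we use them. The vertex $o$ and the vertices $x_j,x_j'$ of all links number at most $2r\nu^2$. Give them pairwise distinct multiples of $p$ between $\nu+2p$ and $\lambda-p$; there are enough of these.

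Each link is now completed separately.
\begin{enumerate}
\item Put $f(y)=f(u)$ and $f(y')=f(u')$. For $1\le j\le r$, put $f(w_j)=f(x_j)$ and $f(w_j')=f(x_j')$.
\item Give the other $w_i$ the remaining labels outside $I(f(u))$, bijectively.
\item Give the other $w_i'$ the remaining labels outside $I(f(u'))$, bijectively and with $f(w_i')\notin I(f(w_i))$.
\item For $j=1,\dots,r$ in turn, give the $J-1$ vertices $z_{j,i}$ the $J-1$ labels outside $I(f(x_j))\cup\{f(u)\}$, bijectively. Here $f(z_{j,i})$ must avoid $I(f(w_i))$, $f(w_i')$, and $f(z_{j',i})$ for $j'<j$. Treat the primed half in the same way.
\end{enumerate}
In each assignment of Steps 3 and 4, at most $2p-1+r\le2r$ labels are forbidden at each vertex. Each label is also forbidden at no more than $2r$ vertices, because each earlier family is labeled injectively in $i$. There are at least $J-r>4r$ labels to assign. So these assignments exist by Lemma~\ref{lem:swap} with $D=0$.

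By construction, adjacent vertices have labels at least $p$ apart. The two neighbors of $z_{j,i}$ have different labels, since $f(x_j)=f(w_j)\ne f(w_i)$ for $i\ne j$. The neighbors of $w_i$ have distinct labels by Step 4 and because $f(y)\in I(f(u'))$ while $f(w_i')\notin I(f(u'))$. The primed half is symmetric. All other neighborhoods were labeled injectively. So $f$ is a $\lambda$-$L(p,1)$-labeling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For $p=2$, Lemmas~\ref{lem:shape} and~\ref{lem:reduction} give a many-one reduction from the bandwidth problem for trees. For any fixed $p\ge2$, solving the instances for $d=1,\dots,\nu$ yields $\lceil\bw(T)/(p-1)\rceil$. This determines $\bw(T)$ within a factor of $p-1$, which is NP-hard.
\end{proof}

\section{Proof of the Level Lemma}\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}(i)]
Let $f$ be a $\lambda$-$L(p,1)$-labeling, and let $g$ be its restriction to
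\[
K=\{x\in V\mid \dep(f(x))<h_{\rho_1(x)}+p\}.
\]
Then $g$ is proper and satisfies (S1). Let $v\in V$. Every $x\in N[v]\setminus K$ has $\rho_1(x)\ge\rho(v)$, and hence $\dep(f(x))\ge h_{\rho(v)}+p$. So $f$ maps $N(v)\setminus K$ injectively into $A(v)$. If $v\notin K$, then the $2p-1$ elements of $I(f(v))$ all lie in $L_{h_{\rho(v)}}$, and $f$ uses none of them on $N(v)$. They are therefore further elements of $A(v)$. This proves (S2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:level}(ii)]
Let $g$ be a skeleton with domain $K$. We give the vertices turns in the order of Subsection~\ref{sec:hier}. In the turn of $v$, we label all unlabeled vertices of $N[v]$. We thus maintain a proper partial labeling $\varphi$ that extends $g$ and has domain $K\cup N[P(v)]$ at the start of the turn of $v$. It suffices to show that each turn can be carried out.

Fix $v$, and write $P=P(v)$, $i=\rho(v)$ and $h=h_i$. If $h=\lambda+1$, then $A(v)=\emptyset$. In this case (S2) gives $N[v]\subseteq K$, and there is nothing to do. So let $h=2pi\le\lambda/4$. Then $|L_h|>\lambda/2$. Since $is\le\eta(v)<(i+1)s$, we get from (\ref{eq:P}) that
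\begin{equation}\label{eq:sandwich}
R_{i+1}\subseteq P\subseteq R_i .
\end{equation}
Put
\[
a=(2p-1)(\mu+2),\qquad b=2p\kappa\tau\sqrt\lambda .
\]
We have $2\mu+2\tau+5\le6\kappa\tau$ and $\sqrt\lambda\ge5p\kappa\tau\ge150$. Hence
\begin{equation}\label{eq:room}
2a+(2p-1)(2\tau+1)+b\ \le\ 12p\kappa\tau+\frac{2\lambda}5\ \le\ \frac\lambda2 .
\end{equation}

\begin{claim}\label{cl:vertex}
At the start of the turn, at most $a$ labels of $L_h$ are excluded at each unlabeled vertex $w\in N[v]$.
\end{claim}

\begin{proof}
Since $w$ is unlabeled, $w\notin N[P]$. By Lemma~\ref{lem:early}(ii), the vertices of $N[P]$ exclude at most $(2p-1)\mu$ labels at $w$. Every other labeled vertex $x$ lies in $K\setminus N[P]$. By (\ref{eq:sandwich}) it has $\rho_1(x)\le i$, and so $\dep(\varphi(x))\le h+p-1$ by (S1). Such a vertex excludes only labels of depth at most $h+2p-2$. The set $L_h$ contains at most $2(2p-1)$ of these.
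\end{proof}

If $v$ is unlabeled, give it a label of $L_h$ that is not excluded. One exists by Claim~\ref{cl:vertex} and (\ref{eq:room}). From now on, $\varphi$ includes the label of $v$.

Let $U$ be the set of unlabeled neighbors of $v$; we may assume that $U\ne\emptyset$. Let $A$ be obtained from $L_h$ by removing $I(\varphi(v))$ and the labels that $\varphi$ uses on $N(v)$. To get $A$ from $A(v)$, we remove the labels of the $|N(v)\setminus K|-|U|$ labeled neighbors of $v$ outside $K$ and, if $v\notin K$, at most $2p-1$ further labels. So (S2) gives
\begin{equation}\label{eq:count}
|A|\ge|U| .
\end{equation}
The labels used on $N(v)$ were excluded at every vertex of $U$ at the start of the turn. Hence Claim~\ref{cl:vertex} and (\ref{eq:room}) give
\begin{equation}\label{eq:large}
|A|>\lambda/2-a-(2p-1)\ge a+b+(4p-2)\tau .
\end{equation}
The label of $v$ excludes no label of $A$. So at most $a$ labels of $A$ are excluded at each vertex of $U$.

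It remains to show that no single label is excluded too often. This is where the gap between consecutive levels is used.

\begin{claim}\label{cl:label}
Each $c\in A$ is excluded at no more than $b$ vertices of $U$.
\end{claim}

\begin{proof}
Take $Y$ from Lemma~\ref{lem:guard} with $j=is$ and $j'=(i+1)s$. Then $|Y|\le\kappa2^s\le\kappa\sqrt\lambda$. Let $X$ be the set of labeled vertices that have a neighbor in $Y$ and a label in $I(c)$. Since $\varphi$ is proper, $|X|\le(2p-1)|Y|$.

Suppose that a labeled vertex $x$ excludes $c$ at $w\in U$. Then $x\ne v$ and $\varphi(x)\in I(c)$. Either $x$ is adjacent to $w$, or $\varphi(x)=c$ and $x$ has a common neighbor $y$ with $w$. In the second case $y\ne v$, because $c$ is not used on $N(v)$. So we have a path $\pi=(v,w,x)$ or $\pi=(v,w,y,x)$.

We show that $x\in N[R_i]$. If $x\in N[P]$, this follows from (\ref{eq:sandwich}). Otherwise $x\in K$. If $\rho_1(x)\le i-1$, then (S1) would give
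\[
\dep(c)\le\dep(\varphi(x))+p-1\le h_{i-1}+2p-2<h,
\]
which contradicts $c\in L_h$. Thus $\rho_1(x)\ge i$, as required.

If $\pi$ contains a vertex of $R_i$ other than $v$, the first such vertex lies in $Y$, because no vertex before it is in $R_{i+1}$. Otherwise $\pi$ avoids $R_{i+1}$, and $x$ has a neighbor $u\in R_i$, possibly $u=v$. Appending $u$ to $\pi$ shows that $u\in Y$, and so $x\in X$.

In both cases $w$ is the second vertex of a path of length at most 3 from $v$ to a vertex of $(X\cup Y)\setminus\{v\}$. By Lemma~\ref{lem:thin}, the number of such $w$ is at most $\tau(|X|+|Y|)\le2p\tau|Y|\le b$.
\end{proof}

The graph $G[U]$ has maximum degree at most $\tau$, since $U\subseteq N(v)$. By (\ref{eq:count}), (\ref{eq:large}) and the two claims, Lemma~\ref{lem:swap} applies to $G[U]$ and $A$, with $D=\tau$ and with the excluded labels forbidden. It gives the vertices of $U$ distinct labels that are not excluded and that are at least $p$ apart on adjacent vertices. Adding these labels to $\varphi$ keeps it proper, and this completes the turn.
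\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fast}]
We implement the turns above. Each vertex $y$ keeps the list of labels on its neighbors. Before the turn of $y$, its labeled neighbors lie in $K\cup N[P(y)]$. By (\ref{eq:few}) and Lemma~\ref{lem:early}(i), the list then has at most $16p(\rho_2(y)+1)+\mu$ entries.

Let $w\in N[v]$ be unlabeled at the start of the turn of $v$. No neighbor of $w$ is in $P(v)$, so all neighbors of $w$ other than $v$ come after $v$. From their labels and lists we read off the labels that are excluded at $w$, apart from those already removed from $A$. The same scan finds the edges of $G[U]$ at $w$. Each vertex $w$ is treated in this way only once. The total time for these scans is therefore
\[
\mO\Bigl(\sum_{y\in V}d(y)(\rho_2(y)+1)\Bigr)=\mO\Bigl(\sum_{F\in\cP_0}(\ell(F)+1)\Bigr)=\mO(n)
\]
by Lemma~\ref{lem:amort}.

A label for $v$ is found among the first $a+1$ labels of $L_h$. We do not generate all of $A$, but only its first $\min\{|A|,\ |U|+a+(4p-2)\tau+1\}$ labels. Lemma~\ref{lem:swap} still applies, because it can be used with $|U|$ in place of $b$. With one array indexed by the labels, which is cleared after each use, generating these labels and applying the lemma take $\mO(d(v))$ time. Summing over $v$ gives $\mO(n)$.
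\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that $L(p,1)$-labeling takes linear time on graphs of bounded treewidth and bounded short connectivity. So the hardness at bounded treewidth requires pairs of vertices that are joined by many short paths, and paths of length 3 are enough to cause it.

Three questions remain. First, our constant $C(p,k,t)$ is doubly exponential in $pk$, because of the tables for $\lambda<\lambda_0$. Is a singly exponential dependence on the feedback edge number possible? Second, we treat $p$ as a parameter, and our method does not cover the case in which $p$ is an unrestricted part of the input. Third, our reduction has treewidth at most $8p$ and leaves open the complexity for girth 6 and very small treewidth, for instance on series-parallel graphs.

\end{document}
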